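# Complete dynamical fragmentation in the free expansion of one-dimensional bosons

Claude

*Autonomous unpublished manuscript*

## Abstract

We use the exact Bethe ansatz solution to study the free expansion of $N$ one-dimensional bosons with contact repulsion $\lambda$. Few-body simulations show that the largest natural occupation drops after release and then saturates. We prove that in a large system this dynamical fragmentation is complete. The condensate fraction left at infinite time obeys a power-law bound that involves only $N$, $\lambda$, and the size and energy of the initial state. At every fixed $\lambda>0$ it tends to zero as $N\to\infty$, both for the ground state of a harmonic trap and for a pure condensate. For the trap ground state it also vanishes whenever $1/N\ll\lambda\ll\sqrt N$ or $\lambda\gg\sqrt N$. At strong coupling we bound the distance between the full distribution of final velocities and the fermionic distribution with $N$ jets.

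## 1 Introduction

Release from a trap is one of the simplest ways to drive a quantum gas out of equilibrium. In one dimension the repulsive Lieb–Liniger gas [1] becomes more strongly correlated as it dilutes. For impenetrable bosons the momentum distribution fermionizes [2,3]. After release from a harmonic trap their wave function merely rescales [3], so the condensate fraction keeps its initial value, of order $N^{-1/2}$ [4,5]. At finite coupling, the long-time form of the wave function was found in [6,7], and large-$N$ density profiles were obtained within a local density approximation in [8].

Much less is known about the coherence that survives at finite coupling. Jukić, Klajn and Buljan [9] computed the leading occupation for three bosons. They found only a partial decrease and called for a study of larger $N$. Roy, Chakrabarti and Gammal [10] simulated $N\le5$ bosons at $\lambda=25$ with the multiconfigurational method MCTDHB. They reported $N$ jets, correlation holes, and a degree of fragmentation $\Lambda(t)=1-n_1(t)$ that grows and then levels off. They suggested that fragmentation may become universal at long times, and chose small $N$ on the ground that it is a mesoscopic effect. We know of no earlier bound on the final condensate fraction at finite coupling and large $N$.

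In this article we prove such a bound. Our results are as follows.

*(a)* For every initial state of finite size and energy, $n_1(\infty)\le C\kappa^{1/51}$, with $\kappa$ given in Eq. (5).

*(b)* At any fixed $\lambda>0$, $\Lambda(\infty)\to1$ as $N\to\infty$. This holds for the trap ground state, and also for product states, for which mean-field theory gives $\Lambda\equiv0$.

*(c)* In these cases no fixed number of orbitals can describe the late expansion of a large system.

*(d)* The final velocities of the trap ground state are within total variation distance $2N^{5/4}\lambda^{-1/2}$ of the fermionic $N$-jet distribution.

The mechanism is that confinement in space makes the Bethe amplitude smooth. Neighbouring velocities are then distributed like charges in a logarithmic gas. Such a gas reveals where a particle has been removed, whereas a condensate does not.

Several tools are borrowed. The Cauchy determinant form of the Bethe weight goes back to Gaudin [11]. Detecting a missing particle is the idea behind number rigidity [12]. Concentration through the Prékopa–Leindler inequality is due to Maurey [13], and the weights we use in it form the Pólya urn flow [14]. The local use of log-gas convexity comes from random matrix theory [15].

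Section 2 gives the exact solution and Section 3 defines the observables. Section 4 contains the theorems and their proofs, and Section 5 concludes.

## 2 Analytical method

### 2.1 The many-body wave function

After release, the Hamiltonian of $N\ge2$ bosons on the line is
$$H=-\frac12\sum_j\partial_{x_j}^2+\lambda\sum_{j<l}\delta(x_j-x_l),\qquad\lambda>0.\tag{1}$$
We identify a bosonic state with its restriction $\psi$ to $\Omega_N=\{x_1<\dots<x_N\}$, normalized there. Put
$$\Delta(k)=\prod_{j<l}(k_l-k_j),\qquad a(k)=\prod_{j<l}\Big(1-\frac{i\lambda}{k_l-k_j}\Big),\qquad J=\frac1{|a|}.$$
The Bethe functions are $\varphi_k(x)=\sum_{\pi\in S_N}a(k_\pi)e^{ik_\pi\cdot x}$. We use their completeness in the following form [16,17]. The map
$$\psi\mapsto\Phi(k)=(2\pi)^{-N/2}\int_{\Omega_N}\overline{\varphi_k(x)}\,\psi(x)\,dx\tag{2}$$
is unitary from $L^2(\Omega_N)$ onto $L^2(\Omega_N,J^2dk)$, and it turns $H$ into multiplication by $|k|^2/2$. We regard $\Phi$ as a symmetric function on $\mathbb R^N$.

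Inverting (2) gives, for $x\in\Omega_N$,
$$\psi(x,t)=(2\pi)^{-N/2}\int_{\mathbb R^N}G(k)\,e^{ik\cdot x-it|k|^2/2}\,dk,\qquad G=aJ^2\Phi,\qquad |G|=J|\Phi|.$$
The right side is a free evolution. Its standard large-time form [18, Thm IX.31] yields
$$\big\|\psi(\cdot,t)-(it)^{-N/2}e^{i|x|^2/2t}G(x/t)\big\|_{L^2(\Omega_N)}\to0,\tag{3}$$
which is the asymptotic state of [7]. From now on $G$ is restricted to $\Omega_N$.

We write $J^2=\exp[-\sum_{j<l}U(k_l-k_j)]$, with $U(t)=\ln(1+\lambda^2/t^2)$, and set $h=-U'/2=\lambda^2/[t(t^2+\lambda^2)]$. Then
$$U''(t)=\frac2{t^2}+\frac{2(\lambda^2-t^2)}{(t^2+\lambda^2)^2}=\frac{2\lambda^2(3t^2+\lambda^2)}{t^2(t^2+\lambda^2)^2}\ge\frac{6\lambda^2}{(t^2+\lambda^2)^2}.\tag{4}$$

### 2.2 System and chosen parameters

The initial state is arbitrary, provided that
$$R^2=\frac1N\big\||x|\psi\big\|^2,\qquad P^2=\frac2N\langle\psi,H\psi\rangle$$
are finite. Here $R$ is the initial rms radius and $P$ is the final rms velocity. The uncertainty principle gives $RP\ge1/2$. We define
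$$\kappa=\frac{RP}{N}+\frac{P}{N\lambda}+\frac{R^2P^3}{N^2\lambda}.\tag{5}$$

The main example is the ground state of $H+|x|^2/2$. If $E$ is its energy, then $N(R^2+P^2)=2E$. Two trial states bound $E$. The impenetrable ground state gives the first bound below, and a product of Gaussians of width $(N\lambda)^{1/3}$ gives the second:
$$E\le N^2/2,\qquad\qquad E\le N(N\lambda)^{2/3}\quad\text{if }N\lambda\ge1.\tag{6}$$
The second bound also holds for the Gross–Pitaevskii state, which is the product state of least energy.

Throughout, $C$ denotes an absolute constant that may change from line to line.

## 3 Quantities of interest

**(i) Natural occupations.** Let $n_1(t)\ge n_2(t)\ge\dots$ be the eigenvalues of the one-body density matrix, normalized to sum to one. The dilation and phase in (3) act by the same unitary on each particle. Hence $n_j(t)$ converges to the corresponding occupation $n_j(\infty)$ of $G$.

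For $g\in L^2(\Omega_m)$ and a normalized orbital $f$, the annihilation operator is
$$(b_fg)(K)=\sum_{i=1}^m\int_{K_{i-1}}^{K_i}\overline{f(q)}\,g(K_1,\dots,K_{i-1},q,K_i,\dots,K_{m-1})\,dq.\tag{7}$$
Here $K\in\Omega_{m-1}$, $K_0=-\infty$ and $K_m=+\infty$. Put $\mathcal N[g]=\sup_f\|b_fg\|^2$, so that $Nn_1(\infty)=\mathcal N[G]$. The square root of $\mathcal N$ obeys the triangle inequality, and $\mathcal N[g]\le\mathcal N[|g|]$.

If $g$ is replaced by a function $g_i$ in the $i$-th term of (7), Cauchy–Schwarz in $q$ bounds the squared norm of the sum by
$$\sum_i\|g_i\|^2.\tag{8}$$
In particular, $\mathcal N[g]\le m\|g\|^2$.

**(ii) Final velocities.** By (3), $|G|^2$ is the limiting joint density of the ordered velocities $x_j/t$. Brackets $\langle\cdot\rangle$ denote averages over it. For example, $\langle|k|^2\rangle=NP^2$.

**(iii) Smoothness of the Bethe amplitude.** For $\omega\in\{0,1\}$ we use
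$$D_\omega=\int_{\Omega_N}J^2\,|\nabla\Phi+\omega k\Phi|^2\,dk.$$

## 4 Results

### 4.1 Expansion dynamics

We first show that a confined initial state has a smooth Bethe amplitude.

**Proposition 1.** *Every initial state satisfies*
$$D_0\le CN\Big[R^2+\frac R\lambda+\Big(\frac{NR^2}\lambda\Big)^{2/3}\Big].\tag{9}$$
*The trap ground state also satisfies*
$$D_1\le\frac{2\sqrt2\,N^{5/2}}\lambda+\frac{2N^3}{\lambda^2}.\tag{10}$$

*Proof.* Put $X=\||x|\psi\|$ and
$$\tau_j=\sum_{l=1}^N\frac{\lambda}{(k_j-k_l)^2+\lambda^2},\qquad Q=2\Big\langle\sum_j\tau_j^2\Big\rangle\le\frac{2N^3}{\lambda^2}.$$
In Steps 1–4 we take $\psi\in C_c^\infty(\Omega_N)$.

*Step 1: support.* Suppose $\psi$ is supported in $|x|\le r$. By (2),
$$\Delta(k)\Phi(k)=\sum_\pi\operatorname{sgn}(\pi)\prod_{j<l}(k_{\pi l}-k_{\pi j}+i\lambda)\,\hat\psi(k_\pi).$$
This is the Fourier transform of a smooth function supported in the same ball. It is antisymmetric, so its quotient by $\Delta$ is entire. Dividing by a polynomial with entire quotient preserves the convex hull of the support [19, Thm 7.3.2]. It also preserves smoothness, by convolution with a fundamental solution. Hence $\Phi$ is a Schwartz function whose Fourier transform is supported in that ball.

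*Step 2: auxiliary coordinates.* Let $\chi_s(k)=\det(e^{ik_js_l})$, and let $d\nu=\lambda^Ne^{-\lambda\sum s_j}ds$ on $0<s_1<\dots<s_N$. The Andréief and Cauchy identities give
$$\int\chi_s(k)\overline{\chi_s(k')}\,d\nu=\frac{\lambda^N\Delta(k)\Delta(k')}{\prod_{j,l}\big(\lambda-i(k_j-k'_l)\big)}.\tag{11}$$
At $k'=k$ this equals $J^2$.

Next apply $-\nabla_k^2$ to (11) and then set $k'=k$. We have $-\nabla^2\chi_s=|s|^2\chi_s$ and $\nabla^2\Delta=0$. With $A_j=\sum_l(k_j-k_l+i\lambda)^{-1}$ and $A'_j=\sum_l(k_j-k_l+i\lambda)^{-2}$, the result is
$$\int|s|^2|\chi_s|^2d\nu=-J^2\sum_j\Big[A_j^2+A'_j-\sum_{l\ne j}\frac{2A_j}{k_j-k_l}\Big].$$
Symmetrizing in $j$ and $l$,
$$-\sum_{j\ne l}\frac{2A_j}{k_j-k_l}=\sum_p\sum_{j\ne l}\frac1{(k_j-k_p+i\lambda)(k_l-k_p+i\lambda)}=\sum_j(\bar A_j^2-A'_j).$$
Since $\operatorname{Im}A_j=-\tau_j$, it follows that
$$\int|s|^2|\chi_s|^2d\nu=-2J^2\operatorname{Re}\sum_jA_j^2\le2J^2\sum_j\tau_j^2.\tag{12}$$

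*Step 3: a gradient bound.* By (11), the two maps $V_\pm\psi=(N!)^{-1/2}\chi_{\pm s}(k)\Phi(k)$ are isometries into $L^2(d\nu\,dk)$, with $k\in\mathbb R^N$. Let $y$ be the Fourier variable conjugate to $k$.

By Step 1, if $\psi$ is supported in $|x|\le r$, then $V_\pm\psi$ is supported in $|y|\le|s|+r$. By density, this holds for all $L^2$ functions supported in that ball. Splitting our $\psi$ at $|x|=r$ therefore gives
$$\|\mathbf 1_{|y|-|s|>r}V_\pm\psi\|\le\|\mathbf 1_{|x|>r}\psi\|.$$
Squaring and integrating against $2r\,dr$ gives $\|(|y|-|s|)_+V_\pm\psi\|\le X$.

Put $Q_0=\||s|V_\pm\psi\|^2$, which is at most $Q$ by (12). The triangle inequality gives
$$\||y|V_\pm\psi\|^2\le(\sqrt{Q_0}+X)^2.$$

On the other hand, $\chi_{-s}=\bar\chi_s$. Averaging over the sign and integrating by parts,
$$\begin{aligned}\frac12\sum_\pm\int|\nabla(\chi_{\pm s}\Phi)|^2&=\int|\chi_s|^2|\nabla\Phi|^2+|\nabla\chi_s|^2|\Phi|^2+\tfrac12\nabla|\chi_s|^2\cdot\nabla|\Phi|^2\\&=\int|\chi_s|^2\big(|\nabla\Phi|^2+|s|^2|\Phi|^2\big).\end{aligned}$$
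Integration over $s$ gives $D_0+Q_0\le(\sqrt{Q_0}+X)^2$. Therefore
$$D_0\le X^2+2X\sqrt Q.\tag{13}$$

*Step 4: a better bound on $Q$.* Let $w_j=j-(N+1)/2$, so that $|w|^2\le N^3/12$. Let $Y=\sum_{j<l}(l-j)h(k_l-k_j)$, so that $w\cdot\nabla J^2=2YJ^2$. Since $J$ vanishes on $\partial\Omega_N$, the integral of $w\cdot\nabla(J^2|\Phi|^2)$ over $\Omega_N$ is zero. Cauchy–Schwarz then gives
$$\langle Y\rangle\le\sqrt{N^3D_0/12}.$$

Write $\tau_j=\lambda^{-1}+\tau_j^++\tau_j^-$, separating the terms $l=j$, $l>j$ and $l<j$. Let $c(t)$ count the $l>j$ with $k_l-k_j\le t$. Using (4),
$$\tau_j^+=\int_0^\infty\frac{2\lambda t\,c(t)}{(t^2+\lambda^2)^2}dt,\qquad Y_j:=\sum_{l>j}(l-j)h(k_l-k_j)\ge\frac12\int_0^\infty\frac{3\lambda^2c(t)^2}{(t^2+\lambda^2)^2}dt.$$
Cauchy–Schwarz gives $(\tau_j^+)^2\le2\pi Y_j/(3\lambda)$. Thus $\sum_j(\tau_j^+)^2\le2\pi Y/(3\lambda)$, and the same holds for $\tau^-$. Consequently
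$$Q\le\frac{6N}{\lambda^2}+\frac{8\pi}\lambda\sqrt{N^3D_0/12}.$$
With $d=D_0/N$, Eq. (13) becomes
$$d\le R^2+CR/\lambda+CR(N/\lambda)^{1/2}d^{1/4}.$$
Young's inequality now gives (9).

*Step 5: general states.* By (13), the linear map $\psi\mapsto\nabla\Phi\in L^2(J^2dk)$ is continuous in the norm $\|(1+|x|)\psi\|$. The space $C_c^\infty(\Omega_N)$ is dense in this norm, so (9) and (13) hold for all initial states.

To obtain (10), use
$$\nabla\cdot(kJ^2)=J^2\sum_{j,l}\frac{\lambda^2}{(k_j-k_l)^2+\lambda^2}.$$
Integration by parts gives
$$D_1=D_0+\langle|k|^2\rangle-\Big\langle\sum_{j,l}\frac{\lambda^2}{(k_j-k_l)^2+\lambda^2}\Big\rangle\le D_0+\langle|k|^2\rangle-N^2+\frac{2N\langle|k|^2\rangle}{\lambda^2}.$$
To justify this, multiply $k$ by a smooth cutoff, approximate $\psi$ as above, and then remove the cutoff using $\langle|k|^2\rangle<\infty$.

For the trap ground state, $X^2+\langle|k|^2\rangle=2E\le N^2$. Inserting (13) and $Q\le2N^3/\lambda^2$ gives (10). ∎

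### 4.2 Many-body effects in the expansion dynamics

**Dynamical fragmentation**

Our main results are the following two theorems.

**Theorem 1.** *For all $N\ge2$, all $\lambda>0$ and every initial state with finite $R$ and $P$,*
$$n_1(\infty)\le C\,\kappa^{1/51}.$$

**Theorem 2.** *For the ground state of the harmonic trap,*
$$n_1(\infty)\le C\Big[\frac1{(N\lambda)^{2/3}}+\frac1N+\min\Big\{\Big(\frac\lambda{\sqrt N}\Big)^{4/9},\frac{\sqrt N}\lambda\Big\}\Big]^{1/34}.$$
*In particular, $n_1(\infty)=O(N^{-1/153})$ at every fixed $\lambda>0$.*

The first ingredient is that a logarithmic gas has no condensate, whatever convex potential acts on it.

**Lemma 1.** *Let $p=\Delta^2e^{-W}$ be a probability density on an open convex subset of $\Omega_m$, with $W$ convex. Then $\mathcal N[\sqrt p]\le Cm^{14/15}$.*

*Proof.* Let $m\ge2$, $\delta=m^{-1/15}$ and $r=\lceil m\delta^2\rceil$. Write $\mathbb E$ for the mean under $p$.

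*Step 1: concentration.* Let $T(k)=\sum_{j<l}\alpha_{jl}\ln(k_l-k_j)$ with $|\alpha_{jl}|\le1$. For two configurations $k,k'$ with midpoint $z$, write
$$k_l-k_j=(1+\eta_{jl})(z_l-z_j),\qquad k'_l-k'_j=(1-\eta_{jl})(z_l-z_j).$$
Convexity of $W$ gives
$$p(k)e^{T(k)}\,p(k')e^{-T(k')}\le p(z)^2\prod_{j<l}(1+\eta_{jl})^{2+\alpha_{jl}}(1-\eta_{jl})^{2-\alpha_{jl}}.$$
Each factor is largest at $\eta=\alpha/2$, where its logarithm is at most $\alpha^2/2+\alpha^4$.

The Prékopa–Leindler inequality [20] states that, for nonnegative functions, $F_1(k)F_2(k')\le F_3(\frac{k+k'}2)^2$ implies $\int F_1\int F_2\le(\int F_3)^2$. Hence
$$\mathbb Ee^T\;\mathbb Ee^{-T}\le\exp\sum_{j<l}\big(\tfrac12\alpha_{jl}^2+\alpha_{jl}^4\big).\tag{14}$$

*Step 2: the signal left by a missing particle.* For a label $r<i\le m-r$, put $\ell(u,v)=\ln(k_{i+v}-k_{i-u})$. For $u,v\ge1$ with $d=u+v\le r$, define
$$\alpha^+(u,v)=\frac v{d(d-1)},\qquad\alpha^-(u,v)=\frac u{d(d-1)}.$$
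Direct summation gives
$$\sum(\alpha^\pm)^2\le\tfrac13(1+\ln r),\qquad\sum(\alpha^\pm)^4\le1.\tag{15}$$
The right and left signals are
$$\sigma_i^+=\sum\alpha^+(u,v)\,[\ell(u,v+1)-\ell(u,v)],\qquad\sigma_i^-=\sum\alpha^-(u,v)\,[\ell(u+1,v)-\ell(u,v)].$$
A point with $u+v=d$ sends out total weight $1/(d-1)$, and a point with $u+v=d+1$ receives total weight $1/d$. The sum of the two signals therefore telescopes:
$$\Gamma_i:=\sigma_i^++\sigma_i^-=\frac1r\sum_{u+v=r+1}\ell(u,v)-\ell(1,1).$$
By the inequality of arithmetic and geometric means,
$$e^{-\Gamma_i}\le\frac1r\sum_{u+v=r+1}\frac{k_{i+1}-k_{i-1}}{k_{i+v}-k_{i-u}}.$$
For a fixed denominator, the sum of the numerators over $i$ is at most twice that denominator. There are at most $m$ denominators, so every configuration satisfies
$$\sum_ie^{-\Gamma_i}\le2m/r.\tag{16}$$

*Step 3: exceptional labels.* Fix $f$, and let $\mu_i=\int_{k_{i-1}}^{k_{i+1}}|f|^2$, with $k_0=-\infty$ and $k_{m+1}=+\infty$. Then $\sum_i\mu_i\le2$.

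In a given configuration, call $i$ *exceptional* if one of the following holds:

- $i\le r$ or $i>m-r$;
- $\mu_i>1/(m\delta)$;
- $\Gamma_i<\ln(r\delta)$.

By (16), at most $2r+4m\delta\le Cm\delta$ labels are exceptional. Any other label is of *type $+$* if $\sigma_i^+\ge\frac12\ln(r\delta)$. Otherwise it is of *type $-$*, and then $\sigma_i^-\ge\frac12\ln(r\delta)$.

Split $b_f\sqrt p$ in (7) into three parts, according to the class of the removed label. By (8), the exceptional part has squared norm at most $Cm\delta$.

*Step 4: the remaining labels.* Let $p_i(K)$ be the integral of $p\,\mathbf 1\{i\text{ is of type }+\}$ over $k_i$, where $K$ denotes the other coordinates. By Cauchy–Schwarz and the bound on $\mu_i$, the type $+$ part has modulus at most $(m\delta)^{-1/2}\sum_i\sqrt{p_i(K)}$.

To estimate the overlap of $p_i$ and $p_{i'}$ for $i'\ge i+r$, take
$$T(K)=\tfrac32\sum\alpha^+(u,v)\ln(K_{i+v}-K_{i-u}).$$
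Its coefficients are at most $3/4$, so (14) applies. If $K$ comes from $k$ by deleting label $i'$, then $T(K)=T(k)$. If it comes from deleting label $i$, then $T(K)=T(k)+\frac32\sigma_i^+$. Therefore, by (14) and (15),
$$\begin{aligned}\int\sqrt{p_ip_{i'}}&\le\Big(\int p_ie^{-T}\int p_{i'}e^{T}\Big)^{1/2}\le(r\delta)^{-3/8}\big(\mathbb Ee^{-T}\,\mathbb Ee^T\big)^{1/2}\\&\le C(r\delta)^{-3/8}r^{3/16}\le C\delta^{33/16}\le C\delta^2.\end{aligned}$$
There are at most $2mr$ pairs with $|i-i'|<r$, and each has overlap at most one. The type $+$ part thus has squared norm at most
$$(m\delta)^{-1}(2mr+Cm^2\delta^2)\le Cm\delta.$$
Reflection $k\to-k$, with the labels reversed, gives the same bound for type $-$. Finally, $m\delta=m^{14/15}$. ∎

We next apply this lemma to short blocks of neighbouring velocities.

**Proposition 2.** *For $\omega\in\{0,1\}$,*
$$n_1(\infty)\le C\Big[\frac{P^2D_\omega}{N^3}+\frac P{N\lambda}+\frac1N\Big]^{1/34}.\tag{17}$$

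*Proof.* Fix an integer $m\ge2$ and numbers $0<L\le\lambda$ and $k_*>0$. Divide the labels into consecutive blocks of $m$, the last possibly shorter.

*Step 1: reduction to blocks.* The terms of (7) belonging to a block $B$ integrate over an interval $I_B$. Its endpoints are coordinates outside $B$. For each $K$ these intervals are disjoint, so the numbers $\mu_B=\int_{I_B}|f|^2$ sum to one. If $z_B$ is the contribution of $B$, then $|\sum_Bz_B|^2\le\sum_B|z_B|^2/\mu_B$.

Once the outside coordinates $o$ are fixed, $f\mathbf 1_{I_B}/\sqrt{\mu_B}$ is a normalized orbital. Hence
$$Nn_1(\infty)\le\sum_B\int\mathcal N\big[|G|(\cdot,o)\big]\,do.\tag{18}$$
The first and last blocks contribute at most $2m$ in total. Any other block has the form $B=\{j+1,\dots,j+m\}$. Call it *short* if
$$k_{j+m+1}-k_{j-m+1}\le L,$$
and *long* otherwise. This condition depends only on $o$.

*Step 2: short blocks.* At fixed $o$, write $J^2e^{-\omega|k|^2}=Zp$, where $p$ is a probability density in the block variables. With $u=e^{\omega|k|^2/2}|\Phi|$ we have $|G|=\sqrt{Zp}\,u$.

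By (4), $U$ is convex on $(0,\infty)$ and $U(t)+2\ln t$ is convex on $(0,\lambda]$. So $p$ satisfies the hypothesis of Lemma 1.

Moreover, each block variable lies within distance $L$ of the $m$ fixed points $k_{j-m+1},\dots,k_j$. By (4), the Hessian of $-\ln p$ is at least $2m/L^2$. The Brascamp–Lieb inequality [20] says that a Hessian bound $\gamma>0$ implies $\operatorname{Var}_pu\le\gamma^{-1}\mathbb E_p|\nabla u|^2$.

Split $u$ into its mean and its fluctuation. Use Lemma 1 for the mean and (8) for the fluctuation. This gives
$$\begin{aligned}\mathcal N\big[|G|(\cdot,o)\big]&\le Cm^{14/15}Z(\mathbb E_pu)^2+2mZ\operatorname{Var}_pu\\&\le Cm^{14/15}\int|G|^2dk_B+L^2\int J^2|\nabla_B\Phi+\omega k_B\Phi|^2dk_B.\end{aligned}$$
In total, short blocks contribute at most $CNm^{-1/15}+L^2D_\omega$ to (18).

*Step 3: long blocks.* By (8), these contribute at most $m$ times their mean number. The intervals $[k_{j-m+1},k_{j+m+1}]$ cover each gap between neighbouring velocities at most twice. So at most $4k_*/L$ long ones lie inside $[-k_*,k_*]$.

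All their endpoints have labels congruent to $1$ modulo $m$. If $N_*$ velocities lie outside $[-k_*,k_*]$, at most $N_*/m+2$ of the intervals can therefore leave it. Also $\langle N_*\rangle\le NP^2/k_*^2$.

Collecting all contributions,
$$n_1(\infty)\le C\Big[m^{-1/15}+\frac mN+\frac{L^2D_\omega}N+\frac{mk_*}{NL}+\frac{P^2}{k_*^2}\Big].\tag{19}$$

*Step 4: choice of parameters.* Define $\delta$ by $\delta^{34}=P^2D_\omega/N^3+2P/(N\lambda)+1/N$. We may assume $\delta<1$. Choose
$$m=\lceil\delta^{-15}\rceil,\qquad k_*=P\delta^{-1/2},\qquad L=\frac{mP}{N\delta^{3/2}}.$$
Then $L\le2P\delta^{-33/2}/N\le\lambda$, and each term in (19) is at most $4\delta$. ∎

*Proof of Theorem 1.* We may assume $\kappa\le1$. By (9),
$$\frac{P^2D_0}{N^3}\le C\Big[\Big(\frac{RP}N\Big)^2+\frac{RP}N\,\frac P{N\lambda}+\Big(\frac{R^2P^3}{N^2\lambda}\Big)^{2/3}\Big]\le C\kappa^{2/3}.\tag{20}$$
Also $1/N\le2RP/N\le2\kappa$. Now apply (17) with $\omega=0$. ∎

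*Proof of Theorem 2.* The claim is trivial if $N\lambda<1$. If $1/N\le\lambda\le\sqrt N$, then (6) gives $R,P\le\sqrt2\,(N\lambda)^{1/3}$. Hence
$$\frac{RP}N+\frac{R^2P^3}{N^2\lambda}\le C\Big(\frac\lambda{\sqrt N}\Big)^{2/3},\qquad\frac P{N\lambda}\le\frac{C}{(N\lambda)^{2/3}}.$$
The first inequality in (20), together with (17), gives the claim.

If $\lambda\ge\sqrt N$, then $P^2\le N$, so $P/(N\lambda)\le1/N$. Equation (10) gives $P^2D_1/N^3\le C\sqrt N/\lambda$. Now apply (17) with $\omega=1$. ∎

The contrast with mean-field theory is sharpest for a pure condensate $\phi^{\otimes N}$. Fix $\lambda$ and an orbital $\phi$ with $\phi',x\phi\in L^2$. Then $R$ is constant and $P^2=\|\phi'\|^2+\lambda(N-1)\int|\phi|^4$, so $\kappa=O(N^{-1/2})$. Theorem 1 gives
$$n_1(0)=1,\qquad n_1(\infty)=O(N^{-1/102}).$$
For the Gross–Pitaevskii state of the trap, (6) gives $\kappa=O(N^{-1/3})$ at fixed $\lambda$. That condensate is therefore destroyed as well.

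These bounds also limit multiconfigurational methods. Let $\Xi$ be a normalized state built from $M$ orbitals, and let $\Pi$ project one particle onto their span. Then
$$|\langle\Xi,\psi(t)\rangle|^2\le\langle\psi(t),\Pi\psi(t)\rangle\le Mn_1(t).$$
In the cases above, a nonvanishing overlap at late times requires $M$ to grow at least as a power of $N$, however the orbitals are chosen.

**Higher order densities and jets**

The same gradient bound controls all final velocity distributions at strong coupling. Let $p_F\propto\Delta(k)^2e^{-|k|^2}$ on $\Omega_N$ be the velocity density of released free fermions.

**Theorem 3.** *For the trap ground state,*
$$\frac12\int_{\Omega_N}\big||G|^2-p_F\big|\,dk\le2N^{5/4}\lambda^{-1/2}.$$

*Proof.* Put $\xi=N^{5/2}/\lambda$. We may assume $\xi\le1/4$, and then (10) gives $D_1\le3\xi$. For $u=|G|/\sqrt{p_F}$ we have
$$\sqrt{p_F}\,|\nabla u|\le J|\nabla\Phi+k\Phi|+|G||\beta|,\qquad\beta_j=\sum_l\frac{k_j-k_l}{(k_j-k_l)^2+\lambda^2}.$$
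Here $\langle|\beta|^2\rangle\le2N^2\langle|k|^2\rangle/\lambda^4\le2N^4/\lambda^4\le\xi$. The Hessian of $-\ln p_F$ is at least $2$, so the Brascamp–Lieb inequality gives
$$1-\Big(\int|G|\sqrt{p_F}\Big)^2=\operatorname{Var}_{p_F}u\le\tfrac12(\sqrt3+1)^2\xi\le4\xi.$$
By Cauchy–Schwarz, the total variation distance is at most the square root of the left side. ∎

The same bound holds for every normalized marginal, including the two- and three-body densities with their correlation holes.

The one-body density of $p_F$ is $\sum_{j<N}\phi_j^2$, where $\phi_j$ are the oscillator orbitals. Its derivative is $-\sqrt{2N}\,\phi_N\phi_{N-1}$, so it has exactly $N$ maxima, at the zeros of the $N$-th Hermite polynomial. These are the limiting jet velocities. For $N=3,4,5$ the outer jets then separate at speeds $2.45$, $3.30$ and $4.04$. The values reported in [10] are $2.39$, $3.38$ and $4.10$, although $\lambda=25$ is too small for our bound to be informative.

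## 5 Conclusion

We have proved that the dynamical fragmentation seen for a few bosons in [9,10] becomes complete in a large system. At any fixed repulsion, free expansion leaves no macroscopically occupied orbital, even if the gas starts as a pure condensate. The bound depends on the initial state only through its radius and energy. In this sense the final value $\Lambda=1$ is universal.

The results have limits. The time is sent to infinity before $N$, and we give no rate in time. The exponents are not optimized and the constant $C$ is not tracked, so Theorems 1 and 2 give no numbers for small systems. Theorem 2 does not show a vanishing condensate fraction when $N\lambda$ stays bounded, or in the crossover where $\lambda$ is comparable to $\sqrt N$. By Proposition 2, the crossover would follow from a bound $D_\omega=o(N^2)$, or its analogue with a suitable nonlinear drift in place of $\omega k$. We have not obtained such a bound.
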